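\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title[Conjugacies of countable Markov maps]{Conjugacies of countable Markov maps: stability without a tail condition and an exact dimension formula}
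\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta_k$ be the topological conjugacy between countable Markov maps $T_k$ and $T$. Jordan, Munday and Sahlsten proved that
$$\lim_{k\to\infty}\Hd\{x:\theta_k'(x)\neq0\}=1$$
if the inverse branches converge pointwise, $T$ satisfies a tail condition and the $T_k$ have uniformly summable variations. We prove this for every $T$ of tempered distortion, with no tail condition and no distortion hypothesis on the $T_k$, provided the geometric potentials converge boundedly on each finite subsystem. Convergence of the branches in every $W^{1,p}$, $p<\infty$, is not sufficient. We also compute the dimension for every pair of maps of tempered distortion. Besides the pressure, the formula involves a geometric tail exponent, which can make the non-differentiability set larger than the set of infinite derivative. Under the tail condition we deduce a necessary and sufficient condition for the limit to equal $1$, together with the exact order of convergence.
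\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

\subsection{Countable Markov maps and their conjugacies}

The Gauss map, the $\alpha$-L\"uroth maps of \cite{KMS} and the jump transformations of intermittent maps all belong to the following class. A \emph{countable Markov map} $T$ is given by points $1=z_1>z_2>\cdots$ tending to $0$ and $C^1$ diffeomorphisms $f_i:[0,1]\to[z_{i+1},z_i]$, with $T=f_i^{-1}$ on $(z_{i+1},z_i)$. For a word $w\in\N^n$ we write $|w|=n$ and $f_w=f_{w_1}\circ\dots\circ f_{w_n}$. We require that, in the supremum norm,
\begin{equation}\label{eq:exp}
\|f_w'\|\le C_T\,\xi_T^{|w|}
\end{equation}
for some $C_T\ge1$ and $\xi_T<1$. If all the $f_i$ are affine, we call $T$ a \emph{L\"uroth map}.

Let $S$ be a second such map, with inverse branches $g_i$. Whenever two maps are compared, corresponding branches are assumed to have the same orientation. There is then a unique increasing homeomorphism $\theta$ of $[0,1]$ with $\theta\circ g_i=f_i\circ\theta$ for all $i$. This conjugacy is usually \emph{singular}, meaning that $\theta'=0$ almost everywhere. Our subject is the number
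$$d(S,T):=\Hd\{x:\theta'(x)\neq0\},$$
where the set includes the points at which $\theta'$ is infinite or does not exist.

For maps with finitely many increasing $C^{1+\eps}$ branches, this number was found by Jordan, Kesseb\"ohmer, Pollicott and Stratmann \cite{JKPS}. Unless $\theta$ is a diffeomorphism, the set where $\theta'=\infty$ and the set where $\theta'$ does not exist have the same dimension, which is less than $1$ and is determined by a pressure function. For recent work on finitely many branches see Allaart and Jaerisch \cite{AJ} and Okamura \cite{Ok}. With infinitely many branches, the dimension has been computed for Minkowski's question-mark function by Kesseb\"ohmer and Stratmann \cite{KS}, for $\alpha$-Farey--Minkowski functions by Munday \cite{Mu}, and for L\"uroth maps with geometric partitions in \cite[Theorem 1.6]{JMS}. We know of no earlier formula for general pairs.

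\subsection{Stability under perturbations}

Let $\Sigma=\N^\N$ and $\Sigma_N=\{1,\dots,N\}^\N$, and let $\sigma$ be the shift. The coding map and the geometric potential of $T$ are
$$\pi_T(\omega)=\lim_{n\to\infty}f_{\omega|n}(0),\qquad \phi_T(\omega)=\log|f_{\omega_1}'(\pi_T\sigma\omega)|.$$
We write $\var_n(\phi_T)$ for the supremum of the oscillations of $\phi_T$ on cylinders of length $n$.

Let $T_k$ be countable Markov maps with inverse branches $f_{i,k}$, and let $\theta_k$ be the conjugacy for the pair $(T_k,T)$. Jordan, Munday and Sahlsten \cite[Theorem 1.1]{JMS} proved that $d(T_k,T)\to1$ if $\phi_T$ has summable variations, $f_{i,k}\to f_i$ pointwise for each $i$, and
\begin{itemize}
\item[(1)] $s_\infty(T):=\inf\{s>0:\sum_i|f_i[0,1]|^s<\infty\}<1$;
\item[(2)] $\sup_k\sum_n\var_n(\phi_{T_k})<\infty$.
\end{itemize}

Our main result removes (1) and replaces (2) by a condition on finite subsystems only. Put
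$$D_n(T):=\sup_{|w|=n}\ \sup_{x,y\in[0,1]}\log\frac{|f_w'(x)|}{|f_w'(y)|},$$
and call $T$ \emph{tempered} if $D_1(T)<\infty$ and $D_n(T)=o(n)$. Since $D_n(T)\le\sum_{j\le n}\var_j(\phi_T)$, this is weaker than having summable variations.

\begin{theorem}\label{thm:main}
Let $T$ be a tempered countable Markov map, and let $(T_k)$ be any sequence of countable Markov maps such that
\begin{itemize}
\item[\emph{(C)}] for every $N$, the potentials $\phi_{T_k}$ are uniformly bounded on $\Sigma_N$ and converge to $\phi_T$ at each point of $\Sigma_N$.
\end{itemize}
Then
$$\lim_{k\to\infty}\Hd\{x:\theta_k'(x)\neq0\}=1.$$
Condition \emph{(C)} holds if $f_{i,k}\to f_i$ pointwise for every $i$ and one of the following is true:
\begin{itemize}
\item[\emph{(a)}] $f_{i,k}'\to f_i'$ uniformly on $[0,1]$, for each fixed $i$;
\item[\emph{(b)}] $\lim_{n\to\infty}\limsup_{k\to\infty}\var_n(\phi_{T_k})=0$.
\end{itemize}
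\end{theorem}

As $\var_n$ is non-increasing in $n$, condition (2) gives $\sup_k\var_n(\phi_{T_k})=O(1/n)$ and hence (b). So Theorem \ref{thm:main} contains the theorem of \cite{JMS}. It also applies when $T$ has infinite entropy, when $\var_n(\phi_{T_k})=\infty$ for all $n$ and $k$, and to every pointwise convergent sequence of L\"uroth maps. For the jump transformations of the Manneville--Pomeau maps, condition (a) is immediate, so \cite[Corollary 1.2]{JMS} needs no distortion estimate that is uniform in the parameter.

Theorem \ref{thm:main} comes from an inequality for a single pair of maps. Let $\cE$ be the set of ergodic $\sigma$-invariant probability measures supported on some $\Sigma_N$. For $\mu\in\cE$ let $h(\mu)$ be the entropy and $\chi_T(\mu)=-\int\phi_T\,d\mu>0$ the Lyapunov exponent. Define
$$\delta(S,T):=\sup_{\mu\in\cE}\frac{h(\mu)}{\max\{\chi_S(\mu),\chi_T(\mu)\}},\qquad \Delta(T):=\sup_{\mu\in\cE}\frac{h(\mu)}{\chi_T(\mu)}.$$
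The first number is modelled on the variational formula in \cite{JKPS}. The second is the hyperbolic dimension of $T$, and it equals $1$ when $T$ is tempered.

\begin{theorem}\label{thm:lower}
If at least one of $S$ and $T$ is tempered, then $d(S,T)\ge\delta(S,T)$.
\end{theorem}

The proof in \cite{JMS} applies the law of the iterated logarithm to a Gibbs measure with $\chi_S=\chi_T$, and (1) is used in finding that measure. We do not balance the two exponents. Instead we use a Cantor construction in the spirit of Falconer's large intersection sets \cite{Fa} and of mass transference from balls to open sets \cite{KR,He}.

One might hope that pointwise convergence alone suffices, so that (2) could simply be deleted along with (1). This is false, even for smooth and uniformly expanding maps.

\begin{proposition}\label{prop:sobolev}
Let $T$ be the L\"uroth map with $f_i(x)=2^{-i}(1+x)$, and let $\eps>0$. There are maps $T_k$ with $C^\infty$ branches, each with summable variations, such that $\sup_{i,k}\|f_{i,k}'\|<1$ and, for every $i$,
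$$f_{i,k}\to f_i\ \text{ uniformly},\qquad f_{i,k}'\to f_i'\ \text{ in $L^p$ for all }p<\infty,$$
but $d(T_k,T)\le\eps$ for all $k$.
\end{proposition}

Some hypothesis on $T$ is also needed. For tempered perturbations we can say exactly which one: it is $\Delta(T)=1$.

\begin{proposition}\label{prop:hyp}
Let $T$ be any countable Markov map. Every sequence of tempered maps $T_k$ satisfying \emph{(C)} has $\liminf_k d(T_k,T)\ge\Delta(T)$. There is such a sequence with $f_{i,k}=f_i$ for $i\le k$ and $d(T_k,T)\to\Delta(T)$. Moreover, there are maps $T$ with $\Delta(T)$ arbitrarily small.
\end{proposition}

We do not treat the case in which neither $T$ nor the $T_k$ are tempered.

\subsection{The value of the dimension and the rate of convergence}

Write $I_w=g_w[0,1]$, $a_w=|I_w|$ and $b_w=|\theta I_w|=|f_w[0,1]|$. For $u,q\ge0$ define the pressure
$$P(u,q):=\limsup_{n\to\infty}\frac1n\log\sum_{|w|=n}\|g_w'\|^u\|f_w'\|^q\in(-\infty,\infty].$$
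For L\"uroth maps it equals $\log\sum_ia_i^ub_i^q$. We need a second quantity, which depends only on the two sequences $(a_i)$ and $(b_i)$. For $\lambda>0$, let $E(\lambda)$ be the union of all closed intervals $J\subset[0,1]$ with
$$b(J):=\sum_{i\in\N:\,I_i\subset J}b_i>\lambda|J|.$$
With $\cH^t_\infty$ denoting Hausdorff content and $\log0=-\infty$, the \emph{tail exponent} is
$$\Gamma(t):=\liminf_{\lambda\to\infty}\frac{\log\cH^t_\infty(E(\lambda))}{-\log\lambda}\in[0,\infty],\qquad 0<t\le1.$$

\begin{theorem}\label{thm:formula}
For any two tempered countable Markov maps $S$ and $T$,
\begin{equation}\label{eq:formula}
d(S,T)=\inf\big\{t\in(0,1]:P(t-q,q)\le0\text{ for some }0\le q\le\min\{t,\Gamma(t)\}\big\}.
\end{equation}
If $\theta$ is singular, then the set of points where $\theta$ has no derivative, finite or infinite, also has this dimension.
\end{theorem}

For regular tails the exponent $\Gamma$ drops out, and the formula takes the same form as in \cite{JKPS}.

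\begin{corollary}\label{cor:regular}
If $S$ and $T$ are tempered, then
$$\inf\{u+q:u,q\ge0,\ P(u,q)\le0\}=\delta(S,T)\le d(S,T)\le\max\{\delta(S,T),s_\infty(T)\}.$$
Moreover, $d(S,T)=\delta(S,T)$ if $b_i/a_i$ is bounded, or if there is $K$ with $b_i/a_i\le Kb_j/a_j$ for all $i\le j$.
\end{corollary}

The last statement covers the question-mark function, and more generally all tempered pairs whose branch lengths are comparable to power laws or to geometric sequences. In general, however, $\Gamma$ cannot be omitted, and the conclusions of \cite{JKPS} fail for infinitely many branches.

\begin{proposition}\label{prop:gap}
For every $\eps>0$ there are L\"uroth maps $S$ and $T$ with $\delta(S,T)\le\eps$ and $\Hd\{x:\theta'(x)=\infty\}\le\eps$, such that $\theta$ is singular and has no derivative, finite or infinite, on a set of dimension $1$.
\end{proposition}

It is pointed out in \cite{JMS} that the limit theorem there gives no rate. The rate is governed by the exponential decay of the Hellinger affinity of the two partitions. For tempered maps put
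$$B(S,T):=-P(\tfrac12,\tfrac12)=-\limsup_{n\to\infty}\frac1n\log\sum_{|w|=n}\sqrt{a_wb_w}\ \ge0.$$

\begin{theorem}\label{thm:rate}
Let $T$ be tempered. For every tempered $S$,
$$1-d(S,T)\le\frac{2B(S,T)}{\log(1/\xi_T)}.$$
If $s_\infty(T)<1$, then there is $c=c(T)>0$ such that, for every tempered $S$,
$$1-d(S,T)\ge c\min\{B(S,T),1\}.$$
\end{theorem}

Under (1), therefore, a sequence of tempered maps satisfies $d(T_k,T)\to1$ if and only if $B(T_k,T)\to0$. For L\"uroth maps we have $B=-\log(1-\frac12\sum_i(\sqrt{a_i}-\sqrt{b_i})^2)$, so under (1)
$$1-d(S,T)\asymp\sum_{i}\big(\sqrt{a_i}-\sqrt{b_i}\big)^2,$$
with constants depending only on $T$. Here (1) is necessary. Indeed, if $s_\infty(T)=1$ and $a_i=b_i$ for all large $i$, then $P(u,q)=\infty$ whenever $u+q<1$, and so $d(S,T)=1$.

\subsection{Organisation of the paper}
Sections \ref{sec:prelim} and \ref{sec:thermo} contain the geometric and thermodynamic tools. Theorems \ref{thm:main} and \ref{thm:lower} are proved in Section \ref{sec:main}. Section \ref{sec:formula} is devoted to Theorem \ref{thm:formula} and Corollary \ref{cor:regular}, and Section \ref{sec:rate} to Theorem \ref{thm:rate}. The examples for Propositions \ref{prop:sobolev}, \ref{prop:hyp} and \ref{prop:gap} are constructed in Section \ref{sec:examples}.

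\section{Preliminaries and notation}\label{sec:prelim}

Fix a pair $S,T$ with conjugacy $\theta$. We write $\ua_w=\inf|g_w'|$ and $\ub_w=\inf|f_w'|$. The push-forward of a measure $\rho$ by a map $g$ is denoted by $g\rho$.

\subsection{Steep intervals}
For $\lambda\ge0$, let $U(\lambda)$ be the union of all closed intervals $J\subset[0,1]$ with $|\theta J|>\lambda|J|$. Since the inequality is strict, $U(\lambda)$ is open in $[0,1]$. It decreases with $\lambda$ and contains $E(\lambda)$. As $\theta\circ g_w=f_w\circ\theta$,
\begin{equation}\label{eq:push}
g_w(U(\lambda))\subset U\big(\lambda\,\ub_w/\|g_w'\|\big).
\end{equation}
Put $X:=\bigcap_{\lambda}U(\lambda)$. If $x\in J$ and $|\theta J|>\lambda|J|$, then $|J|<1/\lambda$, and the difference quotient of $\theta$ between $x$ and one of the endpoints of $J$ exceeds $\lambda$. So $\theta$ has infinite upper derivative at each point of $X$, and $d(S,T)\ge\Hd X$.

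The next lemma is the classical rising sun argument.

\begin{lemma}\label{lem:sun}
If $\theta$ is singular and $\lambda\ge1$, then $\Leb(\theta U(\lambda))=1$ and $\Leb(U(\lambda))\ge1/\lambda$.
\end{lemma}

\begin{proof}
The measure $d\theta$ is singular, so its symmetric derivative is infinite $d\theta$-almost everywhere. This gives the first claim. For the second we may assume $U(\lambda)\ne[0,1]$. Then the closure $J$ of any component of $U(\lambda)$ contains a point outside $U(\lambda)$, so $|\theta J|\le\lambda|J|$. Now sum over the components.
\end{proof}

\subsection{Hausdorff content and Frostman measures}
For a finite measure $\rho$ on $[0,1]$ put $\|\rho\|_t:=\sup_J\rho(J)/|J|^t$, the supremum being over intervals of positive length. Then $\|g_w\rho\|_t\le\ua_w^{-t}\|\rho\|_t$. For a Borel set $Y$ we have $\cH^t_\infty(Y)\ge\rho(Y)/\|\rho\|_t$, which is the mass distribution principle. Conversely, Frostman's lemma \cite[Theorem 8.8]{Ma} states that if $\cH^t_\infty(Y)>0$, then some probability measure $\rho$ with compact support in $Y$ has $\|\rho\|_t\le C/\cH^t_\infty(Y)$, where $C$ is absolute. We also use
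\begin{equation}\label{eq:content}
\cH^s_\infty(Y)\le\cH^t_\infty(Y)^{s/t}\qquad(0<t\le s),
\end{equation}
which for $s=1$ says that $\cH^t_\infty(Y)\ge\Leb(Y)^t$.

For a tempered map, the Frostman measure of an open set can be assembled from copies of a prescribed measure.

\begin{lemma}\label{lem:open}
There is an absolute constant $C_0\ge1$ with the following property. Let $S$ be tempered, let $0<t<1$, and let $\kappa$ be a probability measure on $[0,1]$ with $\|\kappa\|_t<\infty$. For every non-empty $O$ open in $[0,1]$ there are a finite set $V$ of words with $I_v\subset O$ for $v\in V$, and a probability vector $(p_v)_{v\in V}$, such that
$$\Big\|\sum_{v\in V}p_v\,g_v\kappa\Big\|_t\le\frac{C_0}{\cH^t_\infty(O)}.$$
\end{lemma}

\begin{proof}
Apply Frostman's lemma to $O\cap(0,1)$ and convolve with a narrow bump function. This gives a probability measure $\rho$ with compact support in $O$, with density bounded by some $L$, and with $\|\rho\|_t\le C/\cH^t_\infty(O)$. For large $n$, every $I_v$ with $|v|=n$ and $\rho(I_v)>0$ lies in $O$. Choose a finite set $V$ of such words with $\sum_{v\in V}\rho(I_v)\ge1/2$, and take $p_v$ proportional to $\rho(I_v)$. Thus $p_v\le2\rho(I_v)$.

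Let $J$ be an interval. The words with $I_v\subset J$ contribute at most $2\rho(J)$ to $\sum_vp_v\,g_v\kappa(J)$. As $\kappa$ has no atoms, at most two other words contribute, and each gives at most
$$2La_v\|\kappa\|_t\,\ua_v^{-t}|J|^t\le2L\|\kappa\|_t\,(C_S\xi_S^n)^{1-t}e^{D_n(S)}|J|^t.$$
This is at most $|J|^t$ for large $n$. Since $\cH^t_\infty(O)\le1$, we can take $C_0=2C+2$.
\end{proof}

\section{Thermodynamic formalism for finite subsystems}\label{sec:thermo}

The function $P$ is convex by H\"older's inequality. By \eqref{eq:exp}, for $\eta\ge0$,
\begin{equation}\label{eq:mono}
P(u+\eta,q)\le P(u,q)+\eta\log\xi_S,\qquad P(u,q+\eta)\le P(u,q)+\eta\log\xi_T.
\end{equation}
Since $\sum_{|w|=n}a_w=\sum_{|w|=n}b_w=1$, tempered maps satisfy $P(1,0)=P(0,1)=0$. In particular $P(t,0)>0$ for $t<1$.

The following two lemmas pass between measures and finite families of words. Both use standard arguments.

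\begin{lemma}\label{lem:horseshoe}
Let $\mu\in\cE$ be supported on $\Sigma_N$ and let $\eps>0$. For all large $\ell$ there is $F\subset\{1,\dots,N\}^\ell$ with $\#F\ge e^{\ell(h(\mu)-\eps)}$ such that, for $w\in F$ and $x\in[0,1]$,
$$\big|\tfrac1\ell\log|g_w'(x)|+\chi_S(\mu)\big|\le\eps,\qquad\big|\tfrac1\ell\log|f_w'(x)|+\chi_T(\mu)\big|\le\eps.$$
\end{lemma}

\begin{proof}
Consider the points $\omega\in\Sigma_N$ such that $\mu[\omega|\ell]\le e^{-\ell(h(\mu)-\eps/2)}$ and the $\ell$-th Birkhoff averages of $\phi_S$ and $\phi_T$ are within $\eps/2$ of their integrals. By the theorems of Shannon--McMillan--Breiman and Birkhoff, they form a set of measure at least $1/2$ for large $\ell$. Let $F$ consist of their prefixes of length $\ell$.

The functions $\log|g_i'|$ and $\log|f_i'|$, $i\le N$, are uniformly continuous. By the chain rule and \eqref{eq:exp}, the oscillations of $\log|g_w'|$ and $\log|f_w'|$ on $[0,1]$ are therefore $o(\ell)$, uniformly in $w\in\{1,\dots,N\}^\ell$. The lemma follows.
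\end{proof}

In particular, every $\mu\in\cE$ satisfies $h(\mu)\le\min\{\chi_S(\mu),\chi_T(\mu)\}$ and
\begin{equation}\label{eq:vp}
h(\mu)-u\chi_S(\mu)-q\chi_T(\mu)\le P(u,q).
\end{equation}

\begin{lemma}\label{lem:minimax}
Let $S$ and $T$ be tempered and $0\le\gamma\le t$. If $P(t-q,q)>0$ for all $q\in[0,\gamma]$, then there is $\mu\in\cE$ with
\begin{equation}\label{eq:key}
h(\mu)>t\chi_S(\mu)+\gamma\big(\chi_T(\mu)-\chi_S(\mu)\big)^+.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_{\ell,N}(q)=\sum_{w\in\{1,\dots,N\}^\ell}\ua_w^{\,t-q}\ub_w^{\,q}$. As both maps are tempered, each $q\in[0,\gamma]$ satisfies $Z_{\ell,N}(q)>1$ for some $\ell$ and $N$, and this persists near $q$. Also $Z_{j\ell,N'}\ge Z_{\ell,N}^j$ for $N'\ge N$. By compactness, a single function $Z=Z_{\ell,N}$ exceeds $1$ on all of $[0,\gamma]$.

Let $q_0$ minimise $Z$ on $[0,\gamma]$ and put $p_w=\ua_w^{\,t-q_0}\ub_w^{\,q_0}/Z(q_0)$. For $q\in[0,\gamma]$,
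$$-\sum_wp_w\log p_w+\sum_wp_w\log\big(\ua_w^{\,t-q}\ub_w^{\,q}\big)=\log Z(q_0)+(q-q_0)(\log Z)'(q_0)\ge\log Z(q_0)>0.$$
Let $\mu\in\cE$ be the average of the $\ell$ shifts of the $\sigma^\ell$-Bernoulli measure with weights $p_w$. Then
$$\ell h(\mu)=-\sum_wp_w\log p_w,\quad \ell\chi_S(\mu)\le-\sum_wp_w\log\ua_w,\quad \ell\chi_T(\mu)\le-\sum_wp_w\log\ub_w.$$
Hence $h(\mu)>(t-q)\chi_S(\mu)+q\chi_T(\mu)$ for all $q\in[0,\gamma]$. The cases $q=0$ and $q=\gamma$ give \eqref{eq:key}.
\end{proof}

Taking $S=T$ and $\gamma=0$ shows that $\Delta(T)=1$ for tempered $T$. Taking $\gamma=t$, and using \eqref{eq:vp} for the opposite inequality, shows that for tempered $S$ and $T$
\begin{equation}\label{eq:delta}
\delta(S,T)=\inf\{u+q:u,q\ge0,\ P(u,q)\le0\}.
\end{equation}

\section{Proof of the main theorem}\label{sec:main}

Fix $\mu\in\cE$ and $t,\gamma>0$ satisfying \eqref{eq:key}; this forces $t<1$. We do not assume $\gamma\le t$ here, and for now neither map need be tempered. We look for conditions under which $\Hd X\ge t$, in three steps.
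\begin{itemize}
\item[(i)] The measure $\mu$ provides a finite subsystem. Each step along it divides the slope of $\theta$ by at most some $R>1$, and divides large Frostman norms by more than $R^\gamma$ (Lemma \ref{lem:frost}).
\item[(ii)] It is therefore enough to reach slope $\lambda$ with a measure of norm $\lambda^\gamma$, provided this measure returns to the subsystem at small scales (Lemma \ref{lem:glue}).
\item[(iii)] If $\theta$ is singular and one of the maps is tempered, this can be arranged for any $\gamma>t$ (Lemmas \ref{lem:domain} and \ref{lem:range}).
\end{itemize}

Take $\ell$ and $F$ from Lemma \ref{lem:horseshoe} and put
$$H=\#F,\qquad A=e^{-\ell(\chi_S(\mu)+\eps)},\qquad R=e^{\ell((\chi_T(\mu)-\chi_S(\mu))^++2\eps)}.$$
If $\eps$ is small enough, then
\begin{equation}\label{eq:HAR}
HA^t>R^\gamma>1,\qquad\text{and}\qquad\ua_w\ge A,\quad\ub_w\ge\|g_w'\|/R\quad\text{for }w\in F.
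\end{equation}
For a measure $\rho$ let $\cL\rho=H^{-1}\sum_{w\in F}g_w\rho$. Let $\kappa=\cL\kappa$ be the image under $\pi_S$ of the uniform Bernoulli measure on $F^\N$. We call a measure \emph{admissible} if it is a finite convex combination of measures $g_v\kappa$, where the $v$ are arbitrary finite words. This class is preserved by $\cL$ and by every $g_w$.

\begin{lemma}\label{lem:frost}
Let $s>0$ and $HA^s\ge1$. Then $\|\kappa\|_s\le3H$, and every probability measure $\rho$ on $[0,1]$ satisfies
$$\|\cL^n\rho\|_s\le3H+3(HA^s)^{-n}\|\rho\|_s\qquad(n\ge0).$$
\end{lemma}

\begin{proof}
An interval $J$ with $|J|\le A^j$ meets at most three of the intervals $I_u$, $u\in F^j$. If $A^{j+1}<|J|\le A^j$ with $j<n$, it follows that $\cL^n\rho(J)\le3H^{-j}\le3H|J|^s$. If $|J|\le A^n$, then $\cL^n\rho(J)\le3H^{-n}A^{-ns}\|\rho\|_s|J|^s$. For $\kappa$ the first estimate applies with every $j$.
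\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that for arbitrarily large $\lambda$ there is an admissible measure $\rho$ with $\supp\rho\subset U(\lambda)$ and $\|\rho\|_t\le\lambda^\gamma$. Then $\Hd X\ge t$.
\end{lemma}

\begin{proof}
Choose $R_1>R$ with $HA^t\ge R_1^\gamma$. Given $\lambda>1$ and $\rho$ as in the hypothesis, define $n$ by $R_1^{n-1}<\lambda\le R_1^n$. Lemma \ref{lem:frost} gives $\|\cL^n\rho\|_t\le3H+3$. By \eqref{eq:push} and \eqref{eq:HAR}, $\cL^n\rho$ is supported in $U(\lambda R^{-n})$, and $\lambda R^{-n}\to\infty$ as $\lambda\to\infty$. So for \emph{every} $\lambda$ there is an admissible $\rho_\lambda$ supported in $U(\lambda)$ with $\|\rho_\lambda\|_t\le3H+3$. By Lemma \ref{lem:frost} again,
$$\|\cL^n\rho_\lambda\|_t\le M:=12H+9\qquad\text{for all $n$ and $\lambda$}.$$

Fix $0<s<t$, and write $Y^{[r]}$ for the closed $r$-neighbourhood of $Y$ in $[0,1]$. We construct admissible measures $\nu_j$ supported in $U(j)$ and scales $r_j$, starting from $\nu_0=\kappa$ and $r_0=1$. Given $\nu_{j-1}=\sum_{v\in V}p_v\,g_v\kappa$, put $M_j=M\max_{v\in V}\ua_v^{-t}$. Choose $0<r_j\le r_{j-1}/2$ so that
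$$M_jr_j^{t-s}\le1\qquad\text{and}\qquad(\supp\nu_{j-1})^{[2r_j]}\subset U(j-1).$$
Next choose $n$ so that $a_{vu}\le r_j$ for all $v\in V$ and $u\in F^n$. Finally use \eqref{eq:push} to choose $\lambda$ so that $g_{vu}(U(\lambda))\subset U(j)$ for these finitely many words, and set
$$\nu_j:=\sum_{v\in V}p_v\,g_v\cL^n\rho_\lambda=\sum_{v\in V}\sum_{u\in F^n}p_vH^{-n}g_{vu}\rho_\lambda.$$
Then $\nu_j$ is admissible and supported in $U(j)$, and $\|\nu_j\|_t\le M_j$.

Replacing $\rho_\lambda$ by $\kappa$ in the last sum gives $\nu_{j-1}$. Corresponding terms have equal mass and lie in the same interval $I_{vu}$, so $\nu_j(Y)\le\nu_{j-1}(Y^{[r_j]})$ for every Borel set $Y$. Let $\nu$ be a weak limit point of $(\nu_j)$. For every open set $Y$ and every $j$ we obtain
$$\nu(Y)\le\nu_j\big(Y^{[2r_{j+1}]}\big).$$
Hence $\supp\nu\subset(\supp\nu_j)^{[2r_{j+1}]}\subset U(j)$ for all $j$, and so $\nu(X)=1$. If $J$ is an open interval with $r_{j+1}<|J|\le r_j$ and $j\ge1$, then $\nu(J)\le M_j(5|J|)^t\le5|J|^s$. The mass distribution principle gives $\Hd X\ge s$.
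\end{proof}

\begin{lemma}\label{lem:domain}
If $\theta$ is singular, $S$ is tempered and $\gamma>\min\{t,\Gamma(t)\}$, then $\Hd X\ge t$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sun} and \eqref{eq:content} give $\cH^t_\infty(U(\lambda))\ge\lambda^{-t}$. Also $\cH^t_\infty(U(\lambda))\ge\cH^t_\infty(E(\lambda))$. Thus $\cH^t_\infty(U(\lambda))\ge C_0\lambda^{-\gamma}$ for arbitrarily large $\lambda$. Lemma \ref{lem:open} with $O=U(\lambda)$ now provides the measures required by Lemma \ref{lem:glue}.
\end{proof}

If only $T$ is tempered, we build the measure in the image of $\theta$ and pull it back. We then keep a part of it on which the maximal slope of $\theta$ is roughly constant.

\begin{lemma}\label{lem:range}
If $\theta$ is singular, $T$ is tempered and $\gamma>t$, then $\Hd X\ge t$.
\end{lemma}

\begin{proof}
Choose $t'>t$ with $HA^{t'}\ge1$. By Lemma \ref{lem:frost}, every admissible $\nu$ has $\|\nu\|_{t'}<\infty$. We may therefore assume that $\nu(X)=0$ for all admissible $\nu$, since otherwise the mass distribution principle finishes the proof.

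By \eqref{eq:HAR}, $\ub_w\ge A/R$ for $w\in F$, and $H(A/R)^t>1$. So Lemma \ref{lem:frost}, applied to the maps $f_w$ with $A/R$ in place of $A$, gives $\|\theta\kappa\|_t<\infty$. Let $j_0\in\N$ be large. The open set $\theta U(2^{j_0})$ has content $1$ by Lemma \ref{lem:sun}. Apply Lemma \ref{lem:open} to this set, the map $T$ and the measure $\theta\kappa$, and pull the result back by $\theta$. Since $f_v\circ\theta=\theta\circ g_v$, we get an admissible measure $\nu=\sum_{v\in V}p_v\,g_v\kappa$, supported in $U(2^{j_0})$, with
\begin{equation}\label{eq:range}
\nu(J)\le C_0|\theta J|^t\qquad\text{for every interval }J\subset[0,1].
\end{equation}

As $\nu(X)=0$, the sets $U(2^j)\setminus U(2^{j+1})$ with $j\ge j_0$ carry all of $\nu$. Since $\sum_j1/(2j^2)<1$, there are $j\ge j_0$ and a compact set $Y$ such that, with $\lambda=2^j$,
$$Y\subset U(\lambda)\setminus U(2\lambda),\qquad\nu(Y)\ge1/(2j^2).$$
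Choose $r>0$ so small that $Y^{[r]}\subset U(\lambda)$ and that $\nu(J)\le|J|^t$ whenever $|J|\le r$. The latter is possible because $\|\nu\|_{t'}<\infty$. Write
$$\nu=\sum_{v\in V}\sum_{u\in F^n}p_vH^{-n}g_{vu}\kappa,$$
with $n$ so large that all $a_{vu}\le r$. Let $\nu'$ be the sum of those terms for which $I_{vu}$ meets $Y$. Then $\nu'\le\nu$, the support of $\nu'$ lies in $U(\lambda)$, and its mass is at least $\nu(Y)$.

Suppose that $|J|>r$ and $\nu'(J)>0$. The interval $J^{[r]}$ contains a point of $Y$, and this point lies outside $U(2\lambda)$. Hence
$$|\theta J|\le|\theta J^{[r]}|\le2\lambda|J^{[r]}|\le6\lambda|J|,$$
and \eqref{eq:range} gives $\nu'(J)\le6C_0\lambda^t|J|^t$. For $|J|\le r$ the same bound holds by the choice of $r$. The normalisation $\rho$ of $\nu'$ is thus admissible, is supported in $U(\lambda)$, and satisfies
$$\|\rho\|_t\le12C_0j^2\lambda^t\le\lambda^\gamma$$
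once $j_0$ is large. Lemma \ref{lem:glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $\theta$ is not singular, then $d(S,T)=1\ge\delta(S,T)$. Suppose that it is singular. Let $\mu\in\cE$ and $0<t<h(\mu)/\max\{\chi_S(\mu),\chi_T(\mu)\}$. Then \eqref{eq:key} holds with $\gamma=t$, and hence with some $\gamma>t$. Lemma \ref{lem:domain} or Lemma \ref{lem:range} gives $d(S,T)\ge\Hd X\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (C) and bounded convergence, $\chi_{T_k}(\mu)\to\chi_T(\mu)$ for every $\mu\in\cE$. Therefore
\begin{equation}\label{eq:lsc}
\liminf_{k\to\infty}\delta(T_k,T)\ge\Delta(T).
\end{equation}
Since $T$ is tempered, $\Delta(T)=1$, and Theorem \ref{thm:lower} gives $d(T_k,T)\to1$.

It remains to check (C) in cases (a) and (b). We show that $\phi_{T_k}\to\phi_T$ uniformly on $\Sigma_N$. The branches are monotone with continuous limits, so they converge uniformly. Hence $f_{w,k}\to f_w$ uniformly for every word $w$. Considering the finitely many $w\in\{1,\dots,N\}^n$ and letting $n\to\infty$, we see that $\pi_{T_k}\to\pi_T$ uniformly on $\Sigma_N$. This settles case (a).

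In case (b), let $\omega\in\Sigma_N$, $w=\omega_1\dots\omega_n$ and $w'=\omega_2\dots\omega_n$. By the mean value theorem,
$$\left|\phi_{T_k}(\omega)-\log\frac{|f_{w,k}[0,1]|}{|f_{w',k}[0,1]|}\right|\le\var_n(\phi_{T_k}).$$
For $T$ the corresponding difference is at most some $\eps_n\to0$, independent of $\omega\in\Sigma_N$, by uniform continuity of $\log|f_1'|,\dots,\log|f_N'|$. For fixed $n$ there are finitely many of these ratios, and each converges as $k\to\infty$. So
$$\limsup_{k\to\infty}\,\sup_{\Sigma_N}|\phi_{T_k}-\phi_T|\le\eps_n+\limsup_{k\to\infty}\var_n(\phi_{T_k}),$$
and we let $n\to\infty$.
\end{proof}

\section{Computing the Hausdorff dimension}\label{sec:formula}

We begin with the upper bound, for which $T$ need not be tempered.

\begin{lemma}\label{lem:upper}
Let $S$ be tempered, $0<t\le1$ and $0\le q\le\min\{t,\Gamma(t)\}$. If $P(t-q,q)\le0$, then $d(S,T)\le t$.
\end{lemma}

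\begin{proof}
We may assume $t<1$. Fix $s\in(t,1)$. There is a constant $C$ such that
\begin{equation}\label{eq:Ebound}
\cH^s_\infty(E(\lambda))\le C\lambda^{-q}\qquad\text{for all }\lambda>0.
\end{equation}
This is trivial if $q=0$ or if $\lambda$ is bounded. Otherwise $\cH^t_\infty(E(\lambda))\le\lambda^{-qt/s}$ for large $\lambda$, because $qt/s<\Gamma(t)$, and we apply \eqref{eq:content}.

By \eqref{eq:mono} there is $\eps>0$ with $P(s-q,q)<-2\eps$. For a word $w$ of length $n$, put $\lambda_w=e^{-\eps n}\ua_w/\|f_w'\|$ and
$$G_w:=g_w(E(\lambda_w))\cup\big\{x:\dist(x,\partial I_w)\le e^{\eps n}\min\{a_w,b_w\}\big\},$$
where $\partial I_w$ is the pair of endpoints of $I_w$. From \eqref{eq:Ebound} and $\min\{a_w,b_w\}^s\le a_w^{s-q}b_w^q$ we get
$$\cH^s_\infty(G_w)\le(C+4)\,e^{\eps n+D_n(S)}\|g_w'\|^{s-q}\|f_w'\|^q.$$
So $\sum_{|w|=n}\cH^s_\infty(G_w)$ decays exponentially for large $n$, and $G:=\bigcap_m\bigcup_{|w|\ge m}G_w$ has dimension at most $s$. It now suffices to show that $\theta'(x)=0$ whenever $x\notin G$ and $x$ is not one of the countably many endpoints of the intervals $I_w$.

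Let $J$ be the closed interval between such an $x$ and a point $y\neq x$. Let $w$ be the longest word with $J\subset I_w$, and let $n=|w|$. Then $n\to\infty$ as $y\to x$, so we may assume that $x\notin G_v$ for all $|v|\ge n$.

At most two of the intervals $I_{wi}$ meet $J$ in more than a point without being contained in $J$. By the choice of $w$, each of them has an endpoint in $J$. Since $x\notin G_{wi}$, each of them satisfies
$$\min\{a_{wi},b_{wi}\}\le e^{-\eps n}|J|.$$
Enlarge $J$ to an interval $J'\subset I_w$ by adding those of them with $a_{wi}\le e^{-\eps n}|J|$. Then $|J'|\le3|J|$. Those that were not added have $b_{wi}\le e^{-\eps n}|J|$, so
$$|\theta J|\le2e^{-\eps n}|J|+\sum_{i:\,I_{wi}\subset J'}b_{wi}\le2e^{-\eps n}|J|+\|f_w'\|\,b(g_w^{-1}J').$$
The interval $g_w^{-1}J'$ contains the point $g_w^{-1}x\notin E(\lambda_w)$. Hence $b(g_w^{-1}J')\le\lambda_w|J'|/\ua_w$, and we conclude that $|\theta J|\le5e^{-\eps n}|J|$. Thus $\theta'(x)=0$.
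\end{proof}

For the last assertion of Theorem \ref{thm:formula} we use Falconer's large intersection theorem \cite{Fa} in the following form. Let $0<t\le1$ and $c>0$. If $X_1,X_2\subset\R$ are $G_\delta$ sets with $\cH^t_\infty(X_j\cap Q)\ge c|Q|^t$ for $j=1,2$ and all dyadic intervals $Q$, then $X_1\cap X_2$ has dimension at least $t$ in every non-empty open set.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $d_0$ be the right-hand side of \eqref{eq:formula}. The set there contains $t=1$, because $P(1,0)=0$. Lemma \ref{lem:upper} gives $d(S,T)\le d_0\le1$. If $\theta$ is not singular, then $d(S,T)=1$ and we are done.

Suppose that $\theta$ is singular, and let $0<t<d_0$. Lemma \ref{lem:minimax} gives $\mu\in\cE$ satisfying \eqref{eq:key} with $\gamma=\min\{t,\Gamma(t)\}$, and hence with a slightly larger $\gamma$. By Lemma \ref{lem:domain}, $\Hd X\ge t$. This proves that $d(S,T)=\Hd X=d_0$.

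Again let $0<t<d_0$. By Frostman's lemma, $X$ supports a probability measure $\kappa$ with $\|\kappa\|_t<\infty$. By \eqref{eq:push}, $g_v(X)\subset X$ for all $v$. Lemma \ref{lem:open}, applied to the interior of an interval $Q\subset[0,1]$, therefore gives $\cH^t_\infty(X\cap Q)\ge|Q|^t/C_0$. The set $X_0$ of points where the lower derivative of $\theta$ is zero has full measure, so it satisfies the same bound. Both sets are $G_\delta$. Adding $\R\setminus[0,1]$ to each and applying Falconer's theorem in $(0,1)$, we get $\Hd(X\cap X_0)\ge t$. At the points of $X\cap X_0$ there is no derivative, finite or infinite.
\end{proof}

\begin{lemma}\label{lem:Gamma}
Let $0<t\le1$. Then $\Gamma(t)\ge t$ in each of the following cases: $\sum_ib_i^t<\infty$; the ratios $b_i/a_i$ are bounded; $b_i/a_i\le Kb_j/a_j$ for all $i\le j$.
\end{lemma}

\begin{proof}
In the first case, the $5r$-covering lemma gives disjoint intervals $J_m$ with $b(J_m)>\lambda|J_m|$ whose fivefold enlargements cover $E(\lambda)$. So
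$$\cH^t_\infty(E(\lambda))\le5^t\lambda^{-t}\sum_mb(J_m)^t\le5^t\lambda^{-t}\sum_ib_i^t.$$
In the second case $E(\lambda)$ is empty for large $\lambda$. In the third, suppose $b(J)>\lambda|J|$. Then $|J|<1/\lambda$, and $J$ contains some $I_i$ with $b_i>\lambda a_i$. It follows that $a_j\le Kb_j/\lambda$ for all $j\ge i$, so $I_i\subset[0,K/\lambda]$. Hence $E(\lambda)\subset[0,(K+1)/\lambda]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
The equality is \eqref{eq:delta} and the first inequality is Theorem \ref{thm:lower}. If $\delta(S,T)<t\le1$, then \eqref{eq:delta} and \eqref{eq:mono} give $q\in[0,t]$ with $P(t-q,q)\le0$. If also $\Gamma(t)\ge t$, then $d(S,T)\le t$ by Lemma \ref{lem:upper}. The remaining claims now follow from Lemma \ref{lem:Gamma}.
\end{proof}

\section{The rate of convergence}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Write $B=B(S,T)$. For $u\in[0,1]$, the point $(\frac12,\frac12)$ is a convex combination of $(u,1-u)$, with weight at least $\frac12$, and one of the points $(1,0)$ and $(0,1)$. As $P$ is convex and vanishes at these two points, $P(u,1-u)\ge-2B$. If $P(u,q)\le0$ and $u+q<1$, then \eqref{eq:mono} gives
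$$-2B\le P(u,1-u)\le(1-u-q)\log\xi_T.$$
By \eqref{eq:delta}, $1-\delta(S,T)\le2B/\log(1/\xi_T)$. The first estimate follows from Theorem \ref{thm:lower}.

Now let $s_\infty(T)<1$. Fix $\eta_0>0$ with $1-2\eta_0>s_\infty(T)$, and put $L=\frac12\log\sum_i\|f_i'\|^{1-2\eta_0}$. This number is positive, and it is finite because $D_1(T)<\infty$. By the Cauchy--Schwarz inequality,
$$P(\tfrac12,\tfrac12-\eta_0)\le\tfrac12P(1,0)+\tfrac12P(0,1-2\eta_0)\le L.$$
For $\eta=\eta_0B/(B+L)$, convexity gives
$$P(\tfrac12,\tfrac12-\eta)\le-\Big(1-\frac\eta{\eta_0}\Big)B+\frac\eta{\eta_0}L=0.$$
Since also $s_\infty(T)<1-\eta$, Corollary \ref{cor:regular} gives $d(S,T)\le1-\eta$. We may therefore take $c=\eta_0/(1+L)$.
\end{proof}

\section{Sharpness of the hypotheses and the role of the tail exponent}\label{sec:examples}

\subsection{Sobolev convergence}
We prove Proposition \ref{prop:sobolev}. We start from a circle map whose conjugacy to the doubling map is very singular; pairs of this kind also appear in \cite{JKPS}. We then move it towards the doubling map by smooth changes of coordinates. These are averages of iterates, as in Herman's work on circle diffeomorphisms \cite{Her}.

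Let $\eta>0$ be small. Choose a $C^\infty$ function $\Psi:\R\to\R$ with $\Psi(0)=0$, $\Psi(y+2)=\Psi(y)+1$, $\eta\le\Psi'\le1-\eta/2$, and $\Psi'=\eta$ on $[1,2]$. This is possible because the required mean of $\Psi'$ on $[0,1]$ is $1-\eta$. For $y\in[0,1]$ put $\Phi_0(y)=\Psi(y)$ and $\Phi_1(y)=\Psi(y+1)$, and let $S$ have the inverse branches $g_i=\Phi_0^{i-1}\circ\Phi_1$. The same recipe applied to $y\mapsto y/2$ gives $T$.

By the chain rule and uniform contraction, the functions $\log g_i'$ have a common Lipschitz constant. So $S$ has summable variations. Since $\|g_i'\|\le\eta$,
$$P(\tfrac\eps2,\tfrac\eps2)\le\log\sum_i(\eta2^{-i})^{\eps/2}\le0$$
for small $\eta$. As $s_\infty(T)=0$, Corollary \ref{cor:regular} gives $d(S,T)\le\eps$.

Let $G=\Psi^{-1}$ and define
$$\zeta_k=\frac1k\sum_{j=0}^{k-1}2^{-j}G^j,\qquad G_k=\zeta_k\circ G\circ\zeta_k^{-1}.$$
Each $\zeta_k$ is a $C^\infty$ diffeomorphism of $\R$ with $\zeta_k(0)=0$ and $\zeta_k(x+1)=\zeta_k(x)+1$. With $\rho_j=2^{-j}(G^j)'$ we have
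$$G_k'\circ\zeta_k=2\,\frac{\rho_1+\dots+\rho_k}{\rho_0+\dots+\rho_{k-1}}.$$
Since $2\rho_{j+1}/\rho_j=G'\circ G^j$, it follows that $\min G'\le G_k'\le\max G'$. Since $\int_0^1\rho_j=1$, it also follows that
$$\int_0^1|G_k'-2|=\frac2k\int_0^1|\rho_k-\rho_0|\le\frac4k.$$
So $\Psi_k:=G_k^{-1}$ satisfies $\eta\le\Psi_k'\le1-\eta/2$ and $\int_0^2|\Psi_k'-\frac12|\le2/k$.

Let $T_k$ be obtained from $\Psi_k$ by the recipe above. It has summable variations for the same reason as $S$, and $\|f_{i,k}'\|\le1-\eta/2$. The derivative $f_{i,k}'$ is a product of $i$ factors, each of which is $\Psi_k'$ composed with a map of derivative at least $\eta^i$. Hence $f_{i,k}'\to2^{-i}$ boundedly in measure, and so in every $L^p$ with $p<\infty$. Also $\Psi_k(y)\to y/2$ uniformly on $[0,2]$, so $f_{i,k}\to f_i$ uniformly. Finally, $f_{i,k}=\zeta_k\circ g_i\circ\zeta_k^{-1}$. Thus $\theta_k=\theta\circ\zeta_k^{-1}$, and $d(T_k,T)=d(S,T)\le\eps$. \qed

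\subsection{Hyperbolic dimension}
We prove Proposition \ref{prop:hyp}. The lower bound follows from Theorem \ref{thm:lower} and \eqref{eq:lsc}, which used only (C).

To attain it, write $C=C_T$ and $\xi=\xi_T$. It is enough to define $T_k$ for $k$ so large that $z_{k+1}\le\xi/C$. Let $S=T_k$ have $g_i=f_i$ for $i\le k$, and affine branches for $i>k$, with
$$a_i=\tau2^{-i}b_i\quad(i\ge k+2),\qquad a_{k+1}=z_{k+1}-\sum_{i\ge k+2}a_i.$$
Here $\tau\in(0,1)$ will be chosen below. The affine branches have slope at most $\xi/C$ in modulus, so $\|g_w'\|\le C\xi^{|w|}$ for all $w$. Only finitely many branches are not affine, so $\var_1(\phi_S)<\infty$ and $\var_n(\phi_S)\to0$. Thus $S$ is tempered. Condition (C) holds because $\phi_{T_k}=\phi_T$ on $\Sigma_k$.

Put $u=1/k$ and $q=\Delta(T)+1/k$. We claim that $d(S,T)\le u+q$ for small $\tau$, and we may assume $u+q<1$. By the variational principle on $\Sigma_{k+1}$ \cite[Chapter 9]{Wa}, the pressure of $q\phi_T$ on $\Sigma_{k+1}$ is the supremum of $h(\mu)-q\chi_T(\mu)$ over the ergodic measures there. This is at most $\frac1k\log\xi<0$. Together with the distortion estimate in the proof of Lemma \ref{lem:horseshoe}, it shows that
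$$Z:=\sum_{n\ge0}\ \sum_{w\in\{1,\dots,k+1\}^n}\|f_w'\|^q<\infty.$$
Cutting an arbitrary word at its letters greater than $k+1$, we obtain
$$\sum_w\|g_w'\|^u\|f_w'\|^q\le\sum_{r\ge0}(CZ)^{r+1}\Big(C\sum_{i\ge k+2}a_i^u\Big)^r.$$
This is finite for small $\tau$, and then $P(u,q)\le0$. The ratios $b_i/a_i$ are eventually increasing, so Lemmas \ref{lem:Gamma} and \ref{lem:upper} prove the claim. Hence $d(T_k,T)\to\Delta(T)$.

For the last statement, let $s>0$, and choose $\eta>0$ with $\beta:=\sum_i2^{i-1}\eta^{is}<1$. Take $z_i=(3/4)^{i-1}$, so that $b_i=z_{i+1}/3$. We can then choose increasing branches with $0<f_i'\le1/2$ on $[0,1]$ and $f_i'\le\eta^i$ on $[z_{i+1},1]$. Split a word into maximal strictly increasing runs. If a run ends in the letter $i$ and is not the last run, then the next letter is at most $i$, so the run contributes a factor of at most $\eta^i$ to $\|f_w'\|$. There are $2^{i-1}$ possible runs ending in $i$. So the sum of $\|f_w'\|^s$ over all words in the letters $1,\dots,N$ is at most $2^N\sum_{r\ge0}\beta^r<\infty$. By Lemma \ref{lem:horseshoe}, $\Delta(T)\le s$. \qed

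\subsection{Infinite derivative and non-differentiability}
We prove Proposition \ref{prop:gap}, assuming as we may that $\eps<1$. Let
$$c_j=\frac1{\log_2(j+1)}-\frac1{\log_2(j+2)}.$$
This is a decreasing probability vector, so $c_j\le1/j$. Choose $\eta\in(0,\frac12)$ with $2\sum_j\eta^{j\eps/2}<1$, and let $S$ and $T$ be L\"uroth maps with
$$a_{2j-1}=b_{2j}=(1-\eta^j)c_j,\qquad a_{2j}=b_{2j-1}=\eta^jc_j.$$
Then $\sum_i(a_ib_i)^{\eps/2}<1$. Hence $\delta(S,T)\le\eps$ and
$$\sum_{w:\,b_w\ge a_w}a_w^\eps\le\sum_w(a_wb_w)^{\eps/2}<\infty.$$
With countably many exceptions, a point with $\theta'(x)=\infty$ lies in intervals $I_w$ with $b_w\ge a_w$ and $|w|$ arbitrarily large. So these points form a set of dimension at most $\eps$. By Fatou's lemma, $\int\sqrt{\theta'}\le\lim_n\sum_{|w|=n}\sqrt{a_wb_w}=0$, so $\theta$ is singular.

We now show that $\Gamma(t)=0$ for $0<t<1$. Let $\lambda\ge1$ and $j_1=\lceil(4\lambda)^{1/(1-t)}\rceil$. For $j\ge j_1$, both $\eta^j$ and $c_j^{1-t}$ are at most $1/(4\lambda)$. The interval $Q_j=I_{2j-1}\cup I_{2j}$ has length $c_j$, so there is a closed interval $J_j$ with $I_{2j}\subset J_j\subset Q_j$ and $|J_j|=c_j/(4\lambda)$. As $b(J_j)\ge c_j/2$, we have $J_j\subset E(\lambda)$.

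Let $\rho$ be $4\lambda$ times Lebesgue measure on $\bigcup_{j\ge j_1}J_j$, and let $J\subset[0,1]$ be an interval. The $Q_j$ contained in $J$ contribute at most $|J|$ to $\rho(J)$. At most two others contribute, each at most
$$\min\{c_j,4\lambda|J|\}\le c_j^{1-t}(4\lambda|J|)^t\le|J|^t.$$
Thus $\|\rho\|_t\le3$, and
$$\cH^t_\infty(E(\lambda))\ge\frac13\sum_{j\ge j_1}c_j=\frac1{3\log_2(j_1+1)}.$$
This decays only logarithmically in $\lambda$, so $\Gamma(t)=0$. For $t<1$, therefore, only $q=0$ is allowed in \eqref{eq:formula}, and $P(t,0)>0$. By Theorem \ref{thm:formula}, the set where $\theta$ has no derivative, finite or infinite, has dimension $1$. \qed

\end{document}
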